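# Analytic microlocal projectors by Newton's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guedes Bonthonneau proved that every real analytic projector phase determines a compatible triple $(g,J,\omega)$ and is the phase of an elliptic operator $\Pi$ with $\Pi^2=\Pi+O(e^{-1/Ch})$. We give a short, elementary proof. Amplitudes form an associative algebra under stationary phase. Associativity at leading order gives both the triple and an explicit principal symbol. The iteration $p\mapsto 3p^2-2p^3$ gives the full symbol globally, and its quadratic convergence turns Cauchy's inequality into the required factorial bound.

## 1. The theorem

Let $U\subset\mathbb R^m$ be open and let $\mathcal D$ be the diagonal of $U\times U$. Real analytic functions are extended holomorphically without comment. Throughout, $0<h\le1$, and $C$ is a constant that may change from line to line. *Negligible* means $O(e^{-1/Ch})$.

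Let $\phi$ be a complex-valued real analytic function near $\mathcal D$ such that, for real $x,y$,
$$
\phi(x,x)=0,\qquad \operatorname{Im}\phi(x,y)\ge |x-y|^2/C. \tag{1}
$$
Then the 1-form $\vartheta=\partial_x\phi|_{\mathcal D}=-\partial_y\phi|_{\mathcal D}$ is real. The symmetric matrix $H=(\partial_x^2\phi+\partial_y^2\phi)|_{\mathcal D}$ has positive definite imaginary part, so it is invertible. By the implicit function theorem, for $(x,y)$ near $\mathcal D$ the function $z\mapsto\phi(x,z)+\phi(z,y)$ has a unique critical point $c=c(x,y)\in\mathbb C^m$ near $x$. This point is nondegenerate, depends holomorphically on $(x,y)$, and satisfies $c(x,x)=x$.

Following [GB], we call $\phi$ a *projector phase* if
$$
\phi(x,c)+\phi(c,y)=\phi(x,y), \tag{2}
$$
and *self-adjoint* if also $\phi(x,y)=-\overline{\phi(y,x)}$ for real $x,y$.

Let $\mathcal O$ be the space of germs of holomorphic functions along $\mathcal D$. A *symbol* is a formal series $a=\sum_{j\ge0} h^ja_j\in\mathcal O[[h]]$. It is *elliptic* if $a_0$ has no zero on $\mathcal D$. It is *analytic* if every point of $\mathcal D$ has a complex neighbourhood on which all the $a_j$ are holomorphic and $|a_j|\le C^{j+1}j!$.

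A function $\tilde a(x,y;h)$ *realizes* $a$ at a point of $\mathcal D$ if, on a fixed complex neighbourhood of that point, $\tilde a$ and all the $a_j$ are holomorphic and
$$
\Big|\tilde a-\sum_{j<N}h^ja_j\Big|\le C^{N+1}N!\,h^N\qquad\text{for all }N\ge0. \tag{3}
$$
Letting $h\to0$ shows that then $|a_j|\le C^{j+1}j!$. Taking $N=\lfloor 1/(eCh)\rfloor$ shows that two realizations of the same symbol have negligible difference.

**Theorem.** *Let $\phi$ be a projector phase on $U$.*

*(a) The exact real form $\omega=d\vartheta$ is symplectic, so $m=2n$. The symmetric tensor $g=H/i$ is nondegenerate, with $\operatorname{Re}g>0$. There is an analytic endomorphism $J$ of $TU\otimes\mathbb C$ with*
$$J^2=-1,\qquad g(Ju,v)=\omega(u,v),\qquad g(Ju,Jv)=g(u,v).$$
*If $\phi$ is self-adjoint, then $g$ is a Riemannian metric and $J$ is real.*

*(b) There are an elliptic analytic symbol $p$, a function $\tilde p$ realizing it at every point of $\mathcal D$, and a properly supported cutoff $\chi$ equal to $1$ near $\mathcal D$, with the following property. If $\Pi$ has kernel*
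$$(2\pi h)^{-n}e^{i\phi(x,y)/h}\chi(x,y)\,\tilde p(x,y;h),$$
*then the kernel of $\Pi^2-\Pi$ and each of its derivatives are negligible on every compact subset of $U\times U$. In particular, for $f$ supported in a given compact subset of $U$,*
$$\sup_U|\Pi^2f-\Pi f|\le Ce^{-1/Ch}\|f\|_{L^1}.$$
*If $\phi$ is self-adjoint, then $\Pi$ is formally self-adjoint.*

This is the main theorem (Theorem 1) of [GB], with the symbol class, the ellipticity and the remainder made explicit. The conjugation theorem and the Toeplitz representation in [GB] are separate results and are not treated here.

### Previous proofs

To my knowledge, the only proof for general projector phases is that of [GB]. It has four stages:

1. Show that $\partial_x\partial_y\phi$ has constant rank, and study two coisotropic manifolds and their null foliations.
2. Factor the phase through local FBI transforms, and develop their calculus on wave packets.
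3. Obtain local projectors by inverting an elliptic analytic pseudodifferential operator, which rests on the theorem of Boutet de Monvel and Krée [BK].
4. Glue the local projectors by a uniqueness argument, using the annihilating operators and transport equations of Boutet de Monvel and Guillemin [BG].

For the Bergman phase of a Kähler potential, analyticity of the symbol is due to Rouby, Sjöstrand and Vũ Ngọc [RSV] and to Deleporte [D]. Shorter proofs were given by Charles [C2], by Hezari and Xu [HX], and by Deleporte, Hitrik and Sjöstrand [DHS]. The proof in [DHS] inverts an elliptic analytic Fourier integral operator. Those in [C2, HX] estimate a linear recursion. They use that the Bergman symbol is a unit, and that the $l$-th term of the product differentiates each factor only $l$ times. The algebra used below has no unit, and its $l$-th term involves up to $2l$ derivatives.

### What is new

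The proof below uses none of the four stages above. It rests on two observations.

* The principal symbol has a global closed formula, (9), which can be read off from associativity.
* Newton's iteration lifts it to an *analytic* idempotent using only Cauchy's inequality (Proposition 5). No inversion theorem is needed, and there are no local projectors to glue.

Beyond elementary analysis, we quote only the holomorphic Morse lemma and Whitney's approximation theorem. Both are stated where they are used. The classical analytic stationary phase estimate [S, §2] is proved in the form we need.

Several ingredients are borrowed. The identities for $c$ in (8) appear in [GB], where they come from associativity of the composition of phases; we prove them again. The iteration $3p^2-2p^3$ is the classical way to lift idempotents [LQ]. Approximate projectors are corrected by functional calculus, in the smooth category, in [BU, C1]. Estimates on nested domains are standard [S, C2]. Using quadratic convergence to overcome a loss of domain is the idea behind the methods of Kolmogorov and Moser [M]; see [Ge] for another application to Gevrey series.

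## 2. The algebra of amplitudes

In local arguments we fix a point of $U$ and take it as the origin. Put
$$\Psi(x,y,z)=\phi(x,z)+\phi(z,y)-\phi(x,y).$$
By (2), the critical value of $\Psi$ in $z$ is zero. The holomorphic Morse lemma with parameters therefore gives a change of variable $z=Z(x,y,w)$, holomorphic in $(x,y,w)$ near $0$, with
$$Z(x,y,0)=c(x,y),\qquad \Psi(x,y,Z)=\tfrac i2(w_1^2+\dots+w_m^2).$$
For $u$ holomorphic near $c(x,y)$, set
$$
L_lu=\frac{(\Delta_w^l v)(0)}{2^l\,l!},\qquad\text{where } v(w)=u(Z)\det\partial_wZ .
$$
Thus $L_lu$ is a linear combination of derivatives of $u$ at $c(x,y)$, with coefficients holomorphic in $(x,y)$.

The operator $\Delta_w^l$ is a sum of $m^l$ derivatives of order $2l$, and $(2l)!/(2^ll!)=1\cdot3\cdots(2l-1)\le l^l$. Cauchy's inequality on the polydisc of radius $\rho/\sqrt m$ therefore gives, with $0^0=1$,
$$
|L_lu|\le (m^2l/\rho^2)^l\sup_{|w|<\rho}|v|. \tag{4}
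$$

**Lemma 1 (stationary phase).** *After possibly replacing $w_1$ by $-w_1$, the following holds. Let $W\subset\mathbb C^m$ be a small enough ball centred at $0$, and let $V=W\cap\mathbb R^m$. Uniformly for complex $(x,y)$ near $0$, for $N\ge0$, and for bounded holomorphic $u$ on $W$,*
$$
\Big|(2\pi h)^{-m/2}\int_Ve^{i\Psi/h}u\,dz-\sum_{l<N}h^lL_lu\Big|\le C^{N+1}N!\,h^N\sup_W|u|.
$$

*Proof.* Assume $\sup_W|u|\le1$. Negligible errors are harmless, since $e^{-1/Ch}\le N!\,(Ch)^N$.

First let $x=y=0$. By (1), small real $z$ correspond to points $w$ with $|\operatorname{Re}w|^2-|\operatorname{Im}w|^2\ge|w|^2/C$. Hence a neighbourhood of $0$ in $V$ is a graph
$$w=\xi+i\eta(\xi),\qquad \xi\in\mathbb R^m,\ |\xi|\le\rho,$$
with $|\eta|<\kappa\rho$ for some $\kappa<1$. Take $\rho$ so small that $Z$ maps $\{|w|\le2\rho\}$ into $W$. These properties persist for complex $(x,y)$ near $0$. Choose the sign of $w_1$ so that $z\mapsto\xi$ preserves orientation.

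On the rest of $V$, $\operatorname{Im}\Psi$ has a positive lower bound, by (1) and continuity. At the points $\xi+i\lambda\eta(\xi)$ with $|\xi|=\rho$ and $0\le\lambda\le1$, it is at least $(1-\kappa^2)\rho^2/2$. By Stokes' theorem, the normalized integral thus equals, up to a negligible error,
$$(2\pi h)^{-m/2}\int_{|\xi|\le\rho}e^{-|\xi|^2/2h}v(\xi)\,d\xi .$$

The homogeneous part of degree $k$ of $v$ is bounded by $C(|\xi|/2\rho)^k$. If $T$ is the sum of the parts of degree $<2N$, it follows that
$$|\mathbf 1_{|\xi|\le\rho}\,v-T|\le 2C(|\xi|/\rho)^{2N}\qquad\text{on all of }\mathbb R^m.$$
The Gaussian integral of $T$ is $\sum_{l<N}h^lL_lu$. That of $|\xi|^{2N}$ is $m(m+2)\cdots(m+2N-2)h^N\le C^NN!\,h^N$. ∎

By (1), replacing $V$ by a smaller neighbourhood of a point $x_1\in V$ changes the integral negligibly for $(x,y)$ near $(x_1,x_1)$. Asymptotic coefficients are unique, and $L_l$ is determined by its action on polynomials. So the $L_l$ do not depend on the origin or on $Z$, and they are defined along all of $\mathcal D$.

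For $a,b\in\mathcal O$ put
$$
B_l(a,b)(x,y)=L_l\big[a(x,\cdot)\,b(\cdot,y)\big],\qquad a*b=\sum_{l\ge0}h^lB_l(a,b),
$$
and extend $*$ to $\mathcal O[[h]]$ by $a*b=\sum h^{j+k+l}B_l(a_j,b_k)$. The leading term is
$$
B_0(a,b)(x,y)=\mu(x,y)\,a(x,c)\,b(c,y),\qquad \mu=\det\partial_wZ|_{w=0}\ne0. \tag{5}
$$
The product $*$ is the formal version of the composition of kernels $(2\pi h)^{-m/2}e^{i\phi/h}\tilde a$. On amplitudes, that composition is
$$
(\tilde a\circ\tilde b)(x,y)=(2\pi h)^{-m/2}\int_Ve^{i\Psi/h}\,\tilde a(x,z)\,\tilde b(z,y)\,dz. \tag{6}
$$

**Lemma 2.** *If $\tilde a,\tilde b$ realize $a,b$ at $0$ and $V$ is small enough, then $\tilde a\circ\tilde b$ realizes $a*b$ at $0$. The product $*$ is associative.*

*Proof.* By (3) and $j!\,(N-j)!\le N!$,
$$\tilde a(x,z)\,\tilde b(z,y)=\sum_{j+k<N}h^{j+k}a_j(x,z)\,b_k(z,y)+R,$$
where $R$ is holomorphic and $|R|\le C^{N+1}N!\,h^N$. Apply Lemma 1 at order $0$ to $R$, and at order $N-j-k$ to $a_jb_k$. Since $j!\,k!\,(N-j-k)!\le N!$, this proves the first claim.

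Now let $a,b,d\in\mathcal O$. By the first claim, $(a\circ b)\circ d$ realizes $(a*b)*d$, and $a\circ(b\circ d)$ realizes $a*(b*d)$. Each of these two functions is an integral
$$(2\pi h)^{-m}\iint e^{i(\phi(x,z)+\phi(z,z')+\phi(z',y)-\phi(x,y))/h}\,a(x,z)\,b(z,z')\,d(z',y)\,dz\,dz'$$
over a small real neighbourhood of $(0,0)$. At $x=y=0$, the imaginary part of the phase is at least $(|z|^2+|z'|^2)/C$. The two integrals therefore differ negligibly for $(x,y)$ near $0$, and their expansions agree. ∎

## 3. Leading order: the principal symbol and the geometry

Write $c=c(x,y)$, $c'=c(x,c)$ and $c''=c(c,y)$. By (5), the identity $B_0(B_0(1,b),1)=B_0(1,B_0(b,1))$ reads
$$
\mu(x,c)\,b(c',c)=\mu(c,y)\,b(c,c'')\qquad\text{for all } b\in\mathcal O. \tag{7}
$$

**Lemma 3.** *Near $\mathcal D$,*
$$
c(x,c)=c(c,y)=c,\qquad \mu(x,c)=\mu(c,y)=\mu(c,c). \tag{8}
$$
*The nowhere vanishing function*
$$
p_0(x,y)=\frac{\mu(x,y)}{\mu(c,c)^2} \tag{9}
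$$
*satisfies $B_0(p_0,p_0)=p_0$.*

*Proof.* Taking $b=1$ in (7) gives $\mu(x,c)=\mu(c,y)$. Taking for $b$ the coordinate functions then gives $c'=c=c''$. The pair $(x,c)$ thus has critical point $c$, and the identity for $\mu$ applied to this pair gives $\mu(x,c)=\mu(c,c)$. Hence $p_0(x,c)=p_0(c,y)=1/\mu(c,c)$, and (5) gives the last claim. ∎

**Proof of part (a).** On $\mathcal D$, let $E=\partial_xc$ and $S=(\partial_{x_j}\partial_{y_k}\phi)_{jk}$. Since $c(x,x)=x$, we have $\partial_yc=1-E$. Differentiating $c(c,y)=c$ in $x$ gives $E^2=E$. Therefore
$$J=i(2E-1)$$
satisfies $J^2=-1$.

Differentiating the critical point equation $(\partial_y\phi)(x,c)+(\partial_x\phi)(c,y)=0$ in $x$ and in $y$ gives
$$S^\top=-HE,\qquad S=-H(1-E).$$
Since $\partial_k\vartheta_j=(\partial_x^2\phi+S)_{jk}$, we obtain
$$\omega(u,v)=v^\top(S-S^\top)u=v^\top H(2E-1)u=g(Ju,v).$$
Both $g$ and $J$ are invertible, so $\omega$ is symplectic. Also
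$$g(Ju,Jv)=\omega(u,Jv)=-\omega(Jv,u)=g(u,v).$$
If $\phi$ is self-adjoint, then $\partial_y^2\phi=-\overline{\partial_x^2\phi}$ on $\mathcal D$. Hence $g=2\operatorname{Im}\partial_x^2\phi$ is real and positive definite, and $J$ is real because $g$ and $\omega$ are. ∎

## 4. Newton's method

In this section $N$ and $M$ range over the powers of two $1,2,4,\dots$. Powers of symbols are taken for the product $*$, and $[a]_N=\sum_{j<N}h^ja_j$. Define
$$
P_1=p_0,\qquad P_{2N}=\big[\,3P_N^2-2P_N^3\,\big]_{2N}. \tag{10}
$$
In any associative ring, the elements $F=3P^2-2P^3$ and $q=P^2-P$ satisfy
$$F-P=q-2Pq,\qquad F^2-F=4q^3-3q^2.$$
Starting from Lemma 3, induction gives $P_N^2\equiv P_N$ and $P_{2N}\equiv P_N$ modulo $h^N$. So the $P_N$ are the truncations $[p]_N$ of a single elliptic symbol $p\in\mathcal O[[h]]$, and
$$
p*p=p. \tag{11}
$$

It remains to see that $p$ is analytic, which is a local question. For small $s>0$ consider the open neighbourhood of the origin
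$$\Omega_s=\{(x,y)\in\mathbb C^{2m}:\ |x|<s,\ |y|<s,\ |c(x,y)|<s\},$$
and let $\|\cdot\|_s$ be the supremum norm on $\Omega_s$.

Fix $r>0$ so small that $p_0$, $Z$, $c(x,Z)$ and $c(Z,y)$ are holomorphic near $\{|x|,|y|,|w|\le r\}$. If $(x,y)\in\Omega_r$, then $(x,c)$ and $(c,y)$ lie in $\Omega_r$ by (8). So each $B_l$ maps pairs of holomorphic functions on $\Omega_r$ to holomorphic functions on $\Omega_r$. In particular, (10) defines the new coefficients $p_N,\dots,p_{2N-1}$ on all of $\Omega_r$ at each step.

**Lemma 4.** *There is $K\ge1$ such that, for all $l\ge0$ and $0<\delta<s\le r$,*
$$\|B_l(a,b)\|_{s-\delta}\le K\,(Kl/\delta^2)^l\,\|a\|_s\|b\|_s .$$

*Proof.* Let $(x,y)\in\Omega_{s-\delta}$. By (8), the three points $Z$, $c(x,Z)$ and $c(Z,y)$ all equal $c(x,y)$ when $w=0$. They are Lipschitz in $w$, with a uniform constant $\Lambda\ge1$. Hence $(x,Z)$ and $(Z,y)$ lie in $\Omega_s$ for $|w|<\delta/\Lambda$. Apply (4) with $\rho=\delta/\Lambda$. ∎

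**Proposition 5.** *We have $\|p_j\|_{r/2}\le C^{j+1}j!$ for all $j$. Thus $p$ is an analytic symbol.*

To reach order $M$, we give $h$ a weight of size $1/M$. The step from $N$ to $2N$ then costs only about $\sqrt{N/M}$ in the radius, and these losses form a geometric series.

*Proof.* For a polynomial $a=\sum h^ja_j$ and $t>0$, put
$$|a|_{s,t}=\sum_j t^j\|a_j\|_s.$$

*One step.* Suppose that $\delta^2\ge4KNt$ and $0<2\delta<s\le r$. Then $Klt/\delta^2\le\frac12$ for $l<2N$, so Lemma 4 gives
$$
\big|[a*b]_{2N}\big|_{s-\delta,\,t}\le2K\,|a|_{s,t}\,|b|_{s,t}. \tag{12}
$$
Set $A=\|p_0\|_r+1$ and $A'=6KA^2+8K^2A^3$. If $|P_N|_{s,t}\le A$, two applications of (12) to (10) give
$$|P_{2N}|_{s-2\delta,\,t}\le A'.$$
Now $P_{2N}$ consists of $P_N$ and of terms of degree at least $N$. Replacing $t$ by $\theta t$, with $0<\theta\le1$, multiplies the contribution of the latter by at most $\theta^N$. Hence
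$$
|P_{2N}|_{s-2\delta,\,\theta t}\le|P_N|_{s,t}+\theta^NA'. \tag{13}
$$

*Iteration.* Put
$$\theta_N=(2NA')^{-1/N},\qquad \Theta=\prod_N\theta_N,\qquad \varepsilon=\frac{r^2}{400K}.$$
We have $\Theta>0$, because $\sum_N N^{-1}\log(2NA')$ converges when $N$ runs over the powers of two. Fix $M$. Starting from $s_1=r$ and $t_1=\varepsilon/M$, define for $N<M$
$$\delta_N=\frac r{10}\sqrt{N/M},\qquad s_{2N}=s_N-2\delta_N,\qquad t_{2N}=\theta_Nt_N .$$
Then $\delta_N^2=4KNt_1\ge4KNt_N$. The total loss of radius is
$$\sum_{N<M}2\delta_N<\frac r5\sum_{k\ge1}2^{-k/2}<\frac r2 .$$
Since $\theta_N^NA'=1/(2N)$, induction using (13) gives
$$|P_N|_{s_N,t_N}\le A-1/N\qquad\text{for all }N\le M.$$

Take $N=M$. As $s_M>r/2$ and $t_M\ge\Theta\varepsilon/M$, we find
$$\|p_j\|_{r/2}\le A\Big(\frac M{\Theta\varepsilon}\Big)^j\qquad\text{for all } j<M.$$
The constants $A$, $\Theta$ and $\varepsilon$ do not depend on $M$. Given $j\ge1$, choose $M$ with $j<M\le2j$ and use $j^j\le e^jj!$. ∎

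## 5. Proof of part (b)

**Realization.** On a relatively compact part of $U$ one could simply truncate $p$ at order $1/Ch$. The constants in Proposition 5 need not be uniform on $U$, so we use instead the classical truncated Laplace transform, with a variable endpoint.

Whitney's theorem [W, Lemma 6] says that if $f$ and $\sigma>0$ are continuous real functions on $U$, there is a real analytic $\tau:U\to\mathbb R$ with $|\tau-f|<\sigma$. Take a locally finite open cover $(U_k)$ of $U$ such that $|p_j|\le C_k^{j+1}j!$ on a complex neighbourhood of the diagonal of $U_k$. Choose a continuous $\sigma>0$ with $\sigma<1/(4C_k)$ on $U_k$, and take $f=\sigma$. This gives an analytic $\tau$ with $0<\tau<1/(2C_k)$ on $U_k$. Put
$$
\tilde p(x,y;h)=\frac1h\int_0^{\tau\left(\frac{x+y}2\right)}e^{-t/h}\,\hat p(x,y,t)\,dt,\qquad \hat p=\sum_{j\ge0}p_j\frac{t^j}{j!}.
$$
This function is holomorphic on a complex neighbourhood of $\mathcal D$ that does not depend on $h$.

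Near a point $(x_0,x_0)$, replacing the upper limit by $\tau_0=\tau(x_0)$ changes $\tilde p$ negligibly. There $|p_j|\,t^j/j!\le C(t/2\tau_0)^j$, so for all $t>0$ and $N\ge 0$,
$$\Big|\mathbf 1_{t\le\tau_0}\,\hat p-\sum_{j<N}p_j\frac{t^j}{j!}\Big|\le2C\,(t/\tau_0)^N .$$
Integrating against $h^{-1}e^{-t/h}\,dt$ over $(0,\infty)$ gives (3). So $\tilde p$ realizes $p$ at every point of $\mathcal D$.

**The remainder.** Choose a smooth, real, symmetric, properly supported $\chi$ on $U\times U$, equal to $1$ near $\mathcal D$. Take its support inside a neighbourhood of $\mathcal D$ where (1) holds and $\tilde p$ is holomorphic and locally bounded, uniformly in $h$. Define $\Pi$ as in the theorem.

Near a point off $\mathcal D$, the kernels of $\Pi$ and $\Pi^2$ are both negligible. This follows from (1) and $|x-z|^2+|z-y|^2\ge\frac12|x-y|^2$.

Near a point of $\mathcal D$, taken as the origin, choose $V$ as in Lemma 2 and so small that $\chi=1$ on $V\times V$. By (1), the points $z\notin V$ contribute negligibly to the kernel of $\Pi^2$. What remains of the kernel of $\Pi^2-\Pi$ is
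$$(2\pi h)^{-n}e^{i\phi/h}\,(\tilde p\circ\tilde p-\tilde p).$$
By Lemma 2 and (11), both $\tilde p\circ\tilde p$ and $\tilde p$ realize $p$. Their difference is therefore negligible on a complex neighbourhood of the origin.

By Cauchy's inequality, differentiating any of these kernels costs only powers of $1/h$, so the derivatives are negligible too. The bound on $\Pi^2f-\Pi f$ follows because $\Pi$ is properly supported.

**Self-adjointness.** Let $\phi$ be self-adjoint, and put $a^\dagger(x,y)=\overline{a(\bar y,\bar x)}$. Conjugating (6) gives $(a\circ b)^\dagger=b^\dagger\circ a^\dagger$, hence $(a*b)^\dagger=b^\dagger*a^\dagger$. At leading order, take $a=1$ and let $b$ be first $1$ and then a coordinate $x_k$. By (5), this gives $\mu^\dagger=\mu$ and $c^\dagger=c$. So $p_0^\dagger=p_0$ by (9), and $p^\dagger=p$ by (10). Since $\tau$ is real on $U$, also $\tilde p^\dagger=\tilde p$. The kernel of $\Pi$ is therefore Hermitian. ∎
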